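# Robust estimation for Erdős–Rényi graphs by sprinkling: a short proof with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ding, Hua and Tiegel used sum-of-squares to estimate the parameter $d$ of $\mathbb G(n,d/n)$ in polynomial time after an adversary rewires any fraction $\eta<1/2$ of the nodes. We give a short proof of their theorem. The only structural fact about random graphs that it needs is one union bound over sign vectors. The proof also removes their factors of $\log(1/\eta)$, which answers their open question, and our estimator does not need to know $\eta$.

## 1. Introduction

We identify graphs on $[n]$ with their adjacency matrices and write $\mathbb G(d)$ for $\mathbb G(n,d/n)$. The *node distance* $\operatorname{dist}(A,B)$ is the least size of a set $S$ such that $A_{ij}=B_{ij}$ whenever $i,j\notin S$.

A graph $G\sim\mathbb G(d)$ is drawn. An adversary who sees $G$ and $d$ chooses any graph $A$ with $\operatorname{dist}(A,G)\le\eta n$. Given $A$, we want to estimate $d$.

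### Previous results

Acharya, Jain, Kamath, Suresh and Zhang [1] introduced the problem. For $\eta<1/60$ they obtained error
$$O\big(\sqrt{d\log n/n}+\eta\sqrt{d\log(1/\eta)}+\eta\log n\big)$$
in polynomial time. For $1\le d\le n/2$, their lower bound shows that every estimator has error $\Omega(\sqrt{d/n}+\eta\sqrt d)$ with constant probability. Chen, Ding, Hua and Steurer [2] obtained a constant-factor estimate for sparse graphs when $\eta$ is small.

The best previous result that I know is the main theorem of Chen, Ding, Hua and Tiegel [3]. For $\eta<1/2$ and $d\ge c$, where $c>0$ is any constant, a polynomial-time algorithm given $A$ and $\eta$ achieves
$$
|\hat d-d|\lesssim \sqrt{\frac{d\log n}{n}}+\frac{\eta\sqrt{d\log(1/\eta)}}{(1-2\eta)^4}+\frac{\eta\log(1/\eta)}{(1-2\eta)^2}\tag{1}
$$
with probability $1-1/\mathrm{poly}(n)$. The implied constant depends on $c$. They ask whether the factors of $\log(1/\eta)$ are necessary for polynomial-time algorithms.

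Their proof is the only one I know. It uses a degree-8 sum-of-squares relaxation whose constraints assert the existence of a second sum-of-squares proof. Feasibility rests on concentration over all small vertex sets, a bound on the number of high-degree vertices, and the spectral regularization theorem of Le, Levina and Vershynin [4]. We use none of these.

### What is new

**Theorem 1.** There are an absolute constant $C$ and a randomized polynomial-time algorithm, given only $A$, with the following guarantee. For all $0\le d\le n$, $0\le\eta<1/2$ and $1\le u\le n$, with probability at least $1-Ce^{-u}$,
$$
|\hat d-d|\le C\sqrt{d+1}\left(\sqrt{\frac un}+\frac{\eta}{(1-2\eta)^2}\right).
$$

To recover (1), take $u$ to be a constant multiple of $\log n$, and use $d+1\le(1+1/c)d$ and $\log(1/\eta)\ge\log 2$. Unlike the algorithm of [3], ours uses random coins. Their statement allows this, since its probability is explicitly taken over both the graph and the algorithm.

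For constant $u$, $1\le d\le n/2$ and $\eta$ bounded away from $1/2$, Theorem 1 matches the lower bound of [1] up to a constant. So the logarithms in (1) are unnecessary, even in polynomial time against an adaptive adversary.

### The idea

We build a score in $[0,1]$ that changes by $O(1/n)$ when one node is rewired. On random graphs, it falls from $1$ to $0$ as the degree parameter crosses a window of width $T=O(\sqrt{d+1})$. This already locates $d$ to within $O(T)$.

To do better, we sprinkle random edges on the input so that it moves through the whole window, and we integrate the score along the way. Whatever the score does inside the window, a head start of $\delta$ lowers the expected integral by $\delta$. The adversary can change the integral by only $O(\eta T)$. Comparing with the same integral for a simulated graph therefore gives $d$ to within $O(\eta T)$, plus sampling error.

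This refinement step, a continuous hybrid argument, replaces all analysis of small vertex sets. The other ingredients have precedents. Lemma 2 is the argument of Guédon and Vershynin [5]. Liu and Moitra [6] reweight entries inside a semidefinite program to handle corrupted nodes. Scores of low node sensitivity defined by convex programs come from node privacy [7], and vertex exposure is due to Shamir and Spencer [8].

### Tools

Let $J$ be the all-ones matrix and $\circ$ the entrywise product, and let
$$\mathcal X=\{X\in\mathbb R^{n\times n}: X\succeq0,\ X_{ii}\le1\text{ for all }i\}.$$
This is the set of Gram matrices of $n$ vectors of length at most $1$. Besides standard semidefinite programming, we use two textbook inequalities.

*Grothendieck's inequality.* For every real matrix $M$ and every $X\in\mathcal X$,
$$|\langle M,X\rangle|\le6\max_{x,y\in\{\pm1\}^n}x^\top My .$$
The appendix recalls the short proof.

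*McDiarmid's inequality* [9]. Suppose $F$ is a function of $n$ independent random variables, and changing any one of them changes $F$ by at most $2/n$. Then $|F-\mathbb EF|\le\sqrt{2u/n}$ with probability at least $1-2e^{-u}$.

## 2. The score

Put $K=42$. No constant in this paper is optimized.

**Lemma 2.** Let $G\sim\mathbb G(d)$ and $\sigma=\max(1,\sqrt d)$. With probability at least $1-e^{-n}$,
$$
\big|\langle G-\tfrac dnJ,\,X\rangle\big|\le Kn\sigma\qquad\text{for all }X\in\mathcal X.\tag{2}
$$

*Proof.* Fix $x,y\in\{\pm1\}^n$. For $i<j$ let
$$Z_{ij}=(G_{ij}-\tfrac dn)(x_iy_j+x_jy_i)/(2\sigma).$$
These variables are independent and centered, with $|Z_{ij}|\le1$ and $\mathbb EZ_{ij}^2\le1/n$. Since $e^z\le1+z+z^2$ for $|z|\le1$, their sum $Z$ satisfies $\mathbb Ee^Z\le e^{n/2}$. Hence $\Pr(Z>3n)\le e^{-5n/2}$.

By a union bound over the $4^n$ pairs $x,y$, with probability at least $1-e^{-n}$ every pair satisfies
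$$x^\top(G-\tfrac dnJ)y\le2\sigma Z+d\le7n\sigma,$$
where the term $d$ accounts for the diagonal. Now apply Grothendieck's inequality. ∎

For a graph $B$ and a number $s\ge1$, call $X\in\mathcal X$ *feasible for $B$* if
$$
\big\langle (B-\tfrac{s^2}nJ)\circ X,\;Y\big\rangle\le Kns\qquad\text{for all }Y\in\mathcal X.\tag{3}
$$
The zero matrix is always feasible. Define the score
$$
f_s(B)=\max\Big\{\tfrac1n\sqrt{\langle J,X\rangle}\ :\ X\text{ feasible for }B\Big\}\in[0,1].
$$
Informally, $f_s(B)$ is the largest fraction of the nodes on which $B$ looks no denser than $\mathbb G(s^2)$. It is computed by one semidefinite program (Section 5).

**Lemma 3.** Let $s\ge1$.

- **(a)** For all graphs $B,B'$, we have $|f_s(B)-f_s(B')|\le\operatorname{dist}(B,B')/n$.
- **(b)** If $G$ satisfies (2) and $s\ge\sqrt d$, then $f_s(G)=1$.
- **(c)** If $G$ satisfies (2), then $(\sqrt d-s)\,f_s(G)^2\le K$.

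*Proof.* (a) Suppose $B_{ij}=B'_{ij}$ for all $i,j\notin S$. Let $X$ be optimal for $B$, with Gram vectors $v_i$, so that $nf_s(B)=\|\sum_iv_i\|$. Let $P$ be the coordinate projection onto $[n]\setminus S$. Then $PXP$ is feasible for $B'$, because every $Y\in\mathcal X$ has $PYP\in\mathcal X$ and
$$\big\langle(B'-\tfrac{s^2}nJ)\circ PXP,\;Y\big\rangle=\big\langle(B-\tfrac{s^2}nJ)\circ X,\;PYP\big\rangle .$$
So $nf_s(B')\ge\|\sum_{i\notin S}v_i\|\ge nf_s(B)-|S|$. The other direction is symmetric.

(b) The matrix $X=J$ is feasible. Indeed, every $Y\in\mathcal X$ has $\langle J,Y\rangle\ge0$, so
$$\langle G-\tfrac{s^2}nJ,Y\rangle\le\langle G-\tfrac dnJ,Y\rangle\le Kns.$$

(c) We may assume $\sqrt d>s$, so that $\sigma=\sqrt d$. Let $X$ be optimal for $G$. By (3) with $Y=J$, and by (2),
$$
(d-s^2)\,n\,f_s(G)^2=\langle G-\tfrac{s^2}nJ,X\rangle-\langle G-\tfrac dnJ,X\rangle\le Kn(s+\sqrt d).
$$
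Divide by $n(s+\sqrt d)$. ∎

## 3. The estimator

For a graph $B$ and $0\le t\le n/2$, let $B[t]$ be the random graph in which each pair $ij$ is independently an edge with probability
$$\frac{B_{ij}}4+\frac tn .$$
If $G\sim\mathbb G(d)$, then $G[t]\sim\mathbb G(d/4+t)$. The factor $1/4$ only serves to leave room for new edges when $G$ is dense.

**Algorithm.**

1. Find the least $r\in\{1,\dots,\lceil\sqrt n\rceil\}$ with $f_r(A)\ge1/2$. If there is none, output $0$. Otherwise set
$$s=\frac r2+8K,\qquad T=40Ks,\qquad g=\max(0,\,2f_s-1).$$
2. Independently for $k=1,\dots,n$, draw $t_k$ uniformly from $[0,T]$, and then draw $A_k\sim A[t_k]$ and $H_k\sim\mathbb G(s^2+t_k)$.
3. Output $\hat d=4(s^2+TW)$, where
$$W=\frac1n\sum_{k=1}^n\big(g(H_k)-g(A_k)\big).$$

We assume that $n$ exceeds a large absolute constant. For smaller $n$, the output $0$ satisfies Theorem 1 once $C$ is large enough. Under this assumption $s^2\le n/2$ and $T\le n/2$, so all the distributions above are defined.

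## 4. Proof of Theorem 1

Call $r\in\{1,\dots,\lceil\sqrt n\rceil\}$ *accurate* if $-1\le\sqrt d-r\le16K$. There are at most $16K+2$ accurate values.

For a fixed $r$, with the corresponding $s,T,g$, define
$$
\mu(x)=\mathbb E_{H\sim\mathbb G(x)}\,g(H),\qquad m(x)=\frac1T\int_x^{x+T}\mu(y)\,dy .
$$
The next lemma is the head-start calculation from the introduction.

**Lemma 4.** If $r$ is accurate and $a=d/4$, then
$$\big|s^2+T\big(m(s^2)-m(a)\big)-a\big|\le2ne^{-n}.$$

*Proof.* Accuracy gives $s-9K\le\sqrt a\le s$. Since $s\ge 8K$, it follows that
$$(s+4K)^2-a\le13K\cdot3s\le T.$$
So every $x\in[a,s^2]$ satisfies $\sqrt x\le s$ and $\sqrt{x+T}\ge s+4K$.

By Lemmas 2 and 3(b), $\mu(x)\ge1-e^{-n}$. By Lemmas 2 and 3(c), a graph drawn from $\mathbb G(x+T)$ has $f_s\le1/2$, and hence $g=0$, with probability at least $1-e^{-n}$. Thus $\mu(x+T)\le e^{-n}$. Finally,
$$
T\big(m(a)-m(s^2)\big)=\int_a^{s^2}\big(\mu(x)-\mu(x+T)\big)\,dx .
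$$
The integrand lies in $[1-2e^{-n},1]$, so the integral is within $2ne^{-n}$ of $s^2-a$. ∎

**The coarse estimate.** By Lemma 2, the graph $G$ satisfies (2) except with probability $e^{-n}\le e^{-u}$. Suppose it does.

For $r_0=\max(1,\lceil\sqrt d\rceil)$, Lemma 3(a,b) gives $f_{r_0}(A)\ge1-\eta>1/2$. So step 1 finds some $r\le r_0\le\sqrt d+1$. This $r$ has $f_r(G)\ge1/2-\eta$ by Lemma 3(a). Lemma 3(c) then gives
$$
-1\le\sqrt d-r\le\frac K{f_r(G)^2}\le\frac{4K}{(1-2\eta)^2}.\tag{4}
$$
In particular, $r$, $s$ and $T$ are all $O(\sqrt{d+1})$.

**Case $\eta>1/5$.** Here the coarse estimate suffices. Since $|W|\le1$, we have $|\hat d-r^2|=O(r)$. By (4),
$$|r^2-d|=|r-\sqrt d|\,(r+\sqrt d)=O\!\left(\frac{\sqrt{d+1}}{(1-2\eta)^2}\right).$$
This proves the theorem in this case.

**Case $\eta\le1/5$.** Now $f_r(G)\ge1/4$, so $r$ is accurate by (4). For a graph $B$ let
$$\Phi_r(B)=\mathbb E\,g(B[t]),$$
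where the expectation is over a uniform $t\in[0,T]$ and the coins that define $B[t]$. We bound three errors. The probabilities below are not conditioned on (2).

*Corruption.* Generate $B[t]$ and $B'[t]$ with the same $t$, and with the same coin on every pair where $B$ and $B'$ agree. Then $\operatorname{dist}(B[t],B'[t])\le\operatorname{dist}(B,B')$. Lemma 3(a) therefore gives
$$
|\Phi_r(B)-\Phi_r(B')|\le\frac{2\operatorname{dist}(B,B')}n.\tag{5}
$$
In particular, $|\Phi_r(A)-\Phi_r(G)|\le2\eta$.

*Randomness of the graph.* For each fixed $r$ we have $\mathbb E\,\Phi_r(G)=m(a)$, because $G[t]\sim\mathbb G(a+t)$. The graph $G$ is a function of the $n$ independent rows $(G_{ij})_{j<i}$, and changing one row rewires one node. By (5) and McDiarmid's inequality,
$$|\Phi_r(G)-m(a)|\le\sqrt{2u/n}$$
except with probability $2e^{-u}$. By a union bound, this holds for all accurate $r$ except with probability $(32K+4)e^{-u}$. It then holds for the selected $r$, however the adversary influences the selection.

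*Randomness of the algorithm.* Condition on $A$, which determines $r$. Then $W$ is an average of $n$ independent variables in $[-1,1]$, each with mean $m(s^2)-\Phi_r(A)$. By McDiarmid's inequality, $W$ is within $\sqrt{2u/n}$ of this mean except with probability $2e^{-u}$.

Adding the three errors, we find that with probability $1-O(e^{-u})$ the selected $r$ is accurate and
$$\big|W-\big(m(s^2)-m(a)\big)\big|\le2\eta+2\sqrt{2u/n}.$$
Lemma 4 now gives
$$
|\hat d-d|=4\,|s^2+TW-a|\le8T\Big(\eta+\sqrt{2u/n}\Big)+8ne^{-n}.
$$
Since $T=O(\sqrt{d+1})$ and $ne^{-n}=O(1/\sqrt n)$, this is the claimed bound. ∎

## 5. Running time

The algorithm evaluates $O(n)$ scores. For a symmetric matrix $N$, semidefinite duality gives
$$\max_{Y\in\mathcal X}\langle N,Y\rangle=\min\Big\{\sum_i z_i:\ z\ge0,\ N\preceq\operatorname{Diag}(z)\Big\}.$$
Hence $n^2f_s(B)^2$ is the maximum of $\langle J,X\rangle$ subject to
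$$
X\in\mathcal X,\qquad z\ge0,\qquad \sum_iz_i\le Kns,\qquad (B-\tfrac{s^2}nJ)\circ X\preceq\operatorname{Diag}(z).
$$
For the values of $s$ that we use, this program has rational data of polynomial size. Its feasible region is polynomially bounded and contains a ball of radius $1/\mathrm{poly}(n)$ around $(X,z)=(I/2,\mathbf 1)$. So the ellipsoid method [10] computes each score to within $1/(4n)$ in polynomial time.

This precision is enough. We may decrease $\eta$ until $\eta n$ is an integer, and then $1/2-\eta\ge1/(2n)$.

- In step 1, $r_0$ still passes the test, and the selected $r$ has $f_r(G)\ge1/2-\eta-1/(4n)$. This is at least $(1/2-\eta)/2$, so the last bound in (4) loses a factor of at most $4$. It is also at least $1/4$ when $\eta\le1/5$, so $r$ remains accurate in that case.
- In step 2, rounding the $t_k$ and the edge probabilities to $3n$ binary places changes the joint law of the sampled graphs by at most $e^{-n}$ in total variation.
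- In step 3, the errors in the scores change $W$ by at most $1/n$.

The constant $C$ absorbs all three effects.

## Appendix: Grothendieck's inequality with constant 6

This is the standard truncation proof; see [11, Section 3.5].

Let $\beta=\max_{x,y\in\{\pm1\}^n}x^\top My$. By bilinearity, $\beta$ is also the maximum over $x,y\in[-1,1]^n$. Let $\Gamma<\infty$ be the supremum of $\sum_{ij}M_{ij}\langle u_i,v_j\rangle$ over vectors of length at most $1$ in a real Hilbert space.

Given such vectors, let $\xi$ be a standard Gaussian vector in their span, and put $U_i=\langle\xi,u_i\rangle$ and $V_j=\langle\xi,v_j\rangle$. Let a bar denote clipping to $[-\sqrt3,\sqrt3]$. We have $|U_i-\bar U_i|\le U_i^2/(4\sqrt3)$ and $\mathbb EU_i^4\le3$, so $\|U_i-\bar U_i\|_{L^2}\le1/4$. The same holds for $V_j$. Now
$$
\langle u_i,v_j\rangle=\mathbb E\big[\bar U_i\bar V_j\big]+\mathbb E\big[(U_i-\bar U_i)V_j\big]+\mathbb E\big[\bar U_i(V_j-\bar V_j)\big].
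$$
Multiply by $M_{ij}$ and sum. The first term contributes at most $3\beta$. Each of the other two contributes at most $\Gamma/4$, by the definition of $\Gamma$ applied in $L^2$. So $\Gamma\le3\beta+\Gamma/2$, that is, $\Gamma\le6\beta$.

Taking the $u_i$ to be Gram vectors of $X$, and taking $v=u$ or $v=-u$, gives $|\langle M,X\rangle|\le6\beta$. ∎
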